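# A short proof of the space-like determinantal formulas for GUE and Wishart minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Frings proved that the eigenvalues of the minors of Hermitian Brownian motion, and of the complex Wishart process, are determinantal along space-like paths, with explicit kernels. We prove both theorems by one induction on the number of points. After tilting by an exponential martingale of the diagonal entries, observing one more eigenvalue amounts to changing one parameter of the tilt. Cauchy's determinant solves the resulting recursion and produces the kernel directly. The only input from random matrix theory is the Harish-Chandra–Itzykson–Zuber formula.

## 1. The theorems

We consider two processes $H(t)$ of $N\times N$ Hermitian matrices, both started at $0$.

* **GUE.** $H$ is Hermitian Brownian motion, normalized so that $H(t)$ has density proportional to $e^{-\operatorname{Tr}H^2/t}$. Its diagonal entries are independent Brownian motions of variance $t/2$.
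* **Wishart.** $H=A^*A$, where $A$ is a $p\times N$ matrix of independent complex Brownian motions with $\mathbb E|A_{kl}(t)|^2=t$, and $N\le p$.

Let $H(n,t)$ be the top left $n\times n$ block of $H(t)$. Fix a *space-like* sequence
$$0<t_1\le\dots\le t_m,\qquad N\ge n_1\ge\dots\ge n_m\ge1,$$
and put $H_j=H(n_j,t_j)$ and $\varkappa_j=(x_j,n_j,t_j)$.

Each $H_j$ almost surely has simple spectrum, because its discriminant is a nonzero polynomial in Gaussian variables. So the correlation function at distinct triples $\varkappa_1,\dots,\varkappa_m$ equals $\det[K(\varkappa_i;\varkappa_j)]$ if and only if
$$\mathbb E\prod_{j=1}^m\operatorname{Tr}g_j(H_j)=\int\det[K(\varkappa_i;\varkappa_j)]_{i,j=1}^m\prod_{j=1}^m g_j(x_j)\,dx_j\tag{1}$$
for all continuous compactly supported $g_j$ such that $g_i$ and $g_j$ have disjoint supports whenever $i\ne j$ and $(n_i,t_i)=(n_j,t_j)$. The positions $x_j$ range over $\mathbb R$ for GUE and over $(0,\infty)$ for Wishart.

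For $\varkappa=(x,n,t)$ and $\varkappa'=(x',n',t')$, put $\tau=t-t'$ and $d=n'-n$. Write $(n,t)\prec(n',t')$ if $\tau\ge0$, $d\ge0$ and $(\tau,d)\neq(0,0)$. Closed contours are positively oriented, and vertical lines are oriented upwards.

**Theorem 1** ([FF10, Theorem 1.2]). *For the GUE process, (1) holds with*
$$K(\varkappa;\varkappa')=-\mathbf 1_{(n,t)\prec(n',t')}\,\phi+\frac{2}{(2\pi\mathrm i)^2}\int_{\varepsilon+\mathrm i\mathbb R}dw\oint_{|z|=\varepsilon/2}dz\,\frac{e^{tw^2-2xw}}{e^{t'z^2-2x'z}}\,\frac{w^n}{z^{n'}}\,\frac1{w-z},$$
*where $\varepsilon>0$ and*
$$\phi=\frac2{2\pi\mathrm i}\int_{\varepsilon+\mathrm i\mathbb R}e^{\tau w^2-2(x-x')w}\,\frac{dw}{w^{d}}.$$

For $\tau=0$ and $x\ne x'$, the last integral (improper if $d=1$) is
$$\phi=2^d\,\frac{(x'-x)^{d-1}}{(d-1)!}\,\mathbf 1_{x<x'}.\tag{2}$$

**Theorem 2** ([FF10, Theorem 1.3]). *For the Wishart process, (1) holds with*
$$K(\varkappa;\varkappa')=-\mathbf 1_{(n,t)\prec(n',t')}\,\phi-\frac1{(2\pi\mathrm i)^2}\oint_{\Gamma_0}du\oint_{\Gamma_{u,t'}}dv\,\frac{e^{x/(u-t)}}{e^{x'/(v-t')}}\,\frac{(u-t)^{p-1-n}}{(v-t')^{p+1-n'}}\,\frac{v^p}{u^p}\,\frac1{v-u}.$$
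*Here $\Gamma_c$ is a small loop around $c$, and $\Gamma_{u,t'}$ encloses $\Gamma_0$ and $t'$. For $\tau>0$,*
$$\phi=-\frac1{2\pi\mathrm i}\oint_{\Gamma_{t'}}\frac{e^{x/(u-t)}}{e^{x'/(u-t')}}\,\frac{(u-t)^{p-1-n}}{(u-t')^{p+1-n'}}\,du,\tag{3}$$
*and for $\tau=0$, $\phi$ is the limit of (3):*
$$\phi=(-1)^d\,\frac{(x'-x)^{d-1}}{(d-1)!}\,\mathbf 1_{x<x'}.\tag{4}$$

Theorem 2 corrects two misprints in the arXiv text of [FF10]. There the first exponential in the double integral contains $x'$ instead of $x$. Also, the single integral is taken around $0$, where its integrand is holomorphic, instead of clockwise around $t'$. For $d=0$, (3) agrees with the transition density in [FF10, Section 3].

## 2. Earlier proofs, and what is new

Theorem 1 was proved by Ferrari and Frings [FF10] and, in Ornstein–Uhlenbeck form, independently by Adler, Nordenstam and van Moerbeke [ANvM]. The fixed-time case is in [JN]. These two proofs are the only ones I know of the full statement. Both use the following ingredients:

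1. the transition density of the eigenvalues in time, obtained from Weyl's Jacobian and the Harish-Chandra–Itzykson–Zuber (HCIZ) formula;
2. the interlacing law for consecutive minors [Ba], rewritten as a determinant;
3. the Markov property of the eigenvalues along space-like paths;
4. an Eynard–Mehta theorem, adapted to a varying number of particles [BR, BF];
5. an evaluation of the resulting kernel by Hermite polynomials, followed by a resummation.

For Theorem 2, [FF10] also uses a rectangular HCIZ formula, Bessel functions and Laguerre polynomials. Later derivations of related minor kernels, such as [FF14] and [Hi], still go through Eynard–Mehta theorems. For fixed matrix size there is also a martingale approach [KT].

**What is new** is a proof of Theorems 1 and 2 that uses the square HCIZ formula once and nothing else from this list. It never writes down a joint eigenvalue density, and it makes no distinction between steps in time and steps in matrix size.

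The method has predecessors. Brézin and Hikami [BH] combined HCIZ, Fourier inversion and Cauchy's determinant for a single Gaussian matrix with an external source. Aggarwal [Ag], following a suggestion of Borodin and Corwin [BC], obtained the kernel of the discrete Schur process from Macdonald difference operators and Cauchy's determinant. Lemmas 3 and 4 below are additive counterparts of those tools. Ahn [Ah] uses related operators for products of random matrices.

The observation made here is that these tools apply directly to the matrix process, whose diagonal entries have explicit exponential martingales. Decreasing sizes provide the unitary invariance needed for the difference operator. Increasing times let the martingale carry the calculation back to the previous observation.

## 3. Two identities

Let $\Delta(a)=\prod_{k<l}(a_l-a_k)$. Let $X$ be an $n\times n$ Hermitian matrix with distinct eigenvalues $\lambda_1,\dots,\lambda_n$. The HCIZ formula [HC, IZ] says that, for $a\in\mathbb C^n$,
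$$\Delta(a)\int_{U(n)}e^{\sum_ka_k(UXU^*)_{kk}}\,dU=c_n\,\frac{\det[e^{a_k\lambda_l}]_{k,l=1}^n}{\Delta(\lambda)},\tag{5}$$
where $dU$ is Haar probability measure and $c_n=\prod_{k<n}k!$.

**Lemma 3.** *Let $X$ be a random $n\times n$ Hermitian matrix with almost surely simple spectrum. Let $Y$ be a complex random variable such that $(Y,UXU^*)$ has the law of $(Y,X)$ for every $U\in U(n)$. Put $L(a)=\mathbb E[Ye^{\sum_k a_kX_{kk}}]$. If this expectation converges absolutely at a point $a$ with distinct coordinates, then for $s\in\mathrm i\mathbb R$,*
$$\mathbb E\Big[Ye^{\sum_ka_kX_{kk}}\operatorname{Tr}e^{sX}\Big]=\sum_{k=1}^nL(a+s\mathbf e_k)\prod_{l\ne k}\frac{a_k+s-a_l}{a_k-a_l},$$
*where $\mathbf e_k$ is the $k$th coordinate vector.*

*Proof.* Call either side of (5) $J_a(X)$. Expanding the determinant over permutations gives
$$J_a(X)\sum_le^{s\lambda_l}=\sum_kJ_{a+s\mathbf e_k}(X).$$
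Multiply by $Y/\Delta(a)$ and take expectations. By Fubini's theorem and invariance, the integrals over $U(n)$ may be dropped. ∎

The second identity is a finite residue computation. Let $b\in\mathbb C^N$, and let $w_1,\dots,w_m$ be distinct points, different from all the $b_l$. Let $f_1,\dots,f_m$ be holomorphic and nonzero near each $b_l$ and each $w_i$. Put
$$F_j(z)=f_j(z)\prod_{l\le n_j}(z-b_l).$$
Let $\gamma$ consist of one small circle around each point of the set $\{b_1,\dots,b_N\}$. Define $D_0=1$ and
$$D_m(b)=\det\left[\frac1{2\pi\mathrm i}\oint_\gamma\frac{F_i(w_i)}{F_j(z)}\,\frac{dz}{w_i-z}-\mathbf 1_{i>j}\,\frac{F_i(w_i)}{F_j(w_i)}\right]_{i,j=1}^m.\tag{6}$$
Write $b^{k\to w}$ for $b$ with its $k$th coordinate replaced by $w$.

**Lemma 4.** *If the $b_l$ are distinct, then*
$$D_m(b)=\sum_{k\le n_m}\frac{F_m(w_m)}{(w_m-b_k)F_m'(b_k)}\,D_{m-1}(b^{k\to w_m}).$$

*Proof.* Let $\gamma_j$ be $\gamma$ together with small circles around $w_{j+1},\dots,w_m$. Replacing $\gamma$ by $\gamma_j$ in column $j$ of (6) absorbs the term with $\mathbf 1_{i>j}$, which is the residue at $z=w_i$. By linearity in the columns,
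$$D_m(b)=\oint_{\gamma_1}\!\cdots\oint_{\gamma_m}C_m\prod_{j=1}^m\frac{F_j(w_j)}{F_j(z_j)}\,\frac{dz_j}{2\pi\mathrm i},\qquad C_m=\det\Big[\frac1{w_i-z_j}\Big]_{i,j=1}^m.\tag{7}$$
Cauchy's product formula for this determinant gives
$$C_m=\frac{C_{m-1}}{w_m-z_m}\prod_{j<m}\frac{w_j-w_m}{w_j-z_m}\cdot\frac{z_j-z_m}{z_j-w_m}.$$

Integrate over $z_m$ first. The enclosed poles are the simple zeros $b_k$, $k\le n_m$, of $F_m$. At $z_m=b_k$, the effect of the last product is to replace $F_j(z)$, for each $j<m$, by
$$F_j(z)\,\frac{z-w_m}{z-b_k}.$$
Since $k\le n_m\le n_j$, this is $F_j$ with parameter $b^{k\to w_m}$. The circles around $b_k$ now contribute nothing, so the remaining integral is (7) for $D_{m-1}(b^{k\to w_m})$. ∎

## 4. Proof of Theorem 1

In Steps 1 and 2 we assume $0=t_0<t_1<\dots<t_m$. For $b\in\mathbb C^N$,
$$M_t(b)=\prod_{l=1}^Ne^{2b_lH_{ll}(t)-tb_l^2}$$
is a martingale in the filtration of $H$. Define
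$$I_m(b)=\mathbb E\Big[M_{t_m}(b)\prod_{j\le m}\operatorname{Tr}g_j(H_j)\Big],\qquad I_0(b)=1.\tag{8}$$
The traces are bounded, so $I_m$ is entire. The left side of (1) is $I_m(0)$.

Choose $r_1>\dots>r_m>\max_l\operatorname{Re}b_l$, and set
$$f_j(w)=e^{t_jw^2-2x_jw},\qquad \nu_j(dw)=\frac{2\,dw}{2\pi\mathrm i}\quad\text{on }r_j+\mathrm i\mathbb R.$$

### Step 1: removing the last point

We claim that, for distinct $b_l$,
$$I_m(b)=\int g_m(x_m)\,dx_m\int\nu_m(dw)\sum_{k\le n_m}\frac{F_m(w)}{(w-b_k)F_m'(b_k)}\,I_{m-1}(b^{k\to w}).\tag{9}$$

Write $n=n_m$, $t=t_m$ and $Z=\prod_{j<m}\operatorname{Tr}g_j(H_j)$. We use two facts.

* *The times increase.* So $Z$ is determined by time $t_{m-1}$, and $\mathbb E[ZM_t(b)]=I_{m-1}(b)$ for every $b$.
* *The sizes decrease.* So conjugating the whole path $H$ by $U\oplus \mathrm{Id}_{N-n}$, with $U\in U(n)$, leaves $Z$ unchanged. It also preserves the law of $H$ and fixes the entries $H_{ll}$ with $l>n$.

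By the second fact, Lemma 3 applies with $X=H_m$, $a_l=2b_l$ and $Y=Ze^{\sum_{l>n}a_lH_{ll}(t)}$. Using the first fact, we get
$$\mathbb E\big[ZM_t(b)\operatorname{Tr}e^{sH_m}\big]=\sum_{k\le n}G_k(b_k+s/2),\qquad s\in\mathrm i\mathbb R,\tag{10}$$
where
$$G_k(w)=e^{t(w^2-b_k^2)}\,I_{m-1}(b^{k\to w})\prod_{l\le n,\ l\ne k}\frac{w-b_l}{b_k-b_l}.$$

The function $G_k$ is entire. Since $Z$ is bounded, $|I_{m-1}(b^{k\to w})|\le Ce^{t_{m-1}(\operatorname{Im}w)^2}$. As $t>t_{m-1}$, it follows that $G_k$ has Gaussian decay in every vertical strip.

The left side of (10) is the Fourier transform of the finite complex measure $\mu$ defined by
$$\int g\,d\mu=\mathbb E[ZM_t(b)\operatorname{Tr}g(H_m)].$$
Invert the transform, substitute $w=b_k+s/2$ in the $k$th term, and move the line of integration to $r_m+\mathrm i\mathbb R$. This shows that $\mu$ has density
$$x\longmapsto\sum_{k\le n}\int e^{-2(w-b_k)x}\,G_k(w)\,\nu_m(dw).$$
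Integrating against $g_m$ gives (9).

### Step 2: solving the recursion

We show by induction on $m$ that
$$I_m(b)=\int D_m(b)\prod_{j=1}^m\nu_j(dw_j)\,g_j(x_j)\,dx_j.\tag{11}$$

Among the $w$'s, row $i$ of (6) involves only $w_i$. It has Gaussian decay in $w_i$, locally uniformly in $x$ and $b$, because $t_i>0$ and $t_i>t_j$ for $i>j$. So the right side of (11) converges absolutely and is continuous in $b$. It therefore suffices to treat distinct $b_l$.

For $m=0$ both sides equal $1$. For $m\ge1$, insert (11) for $I_{m-1}(b^{k\to w_m})$ into (9). This is allowed because $w_m$ lies to the left of the earlier lines. By Lemma 4, the sum over $k$ becomes $D_m(b)$. This proves (11).

Now set $b=0$, so that $F_j(w)=e^{t_jw^2-2x_jw}w^{n_j}$. Integrate row $i$ of (6) against $\nu_i$, and deform the contours to those of Theorem 1. Since the times are distinct, $i>j$ is equivalent to $(n_i,t_i)\prec(n_j,t_j)$. The $(i,j)$ entry becomes exactly $K(\varkappa_i;\varkappa_j)$, which proves (1).

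### Step 3: equal times

For a general space-like sequence, apply (1) at the times $t_j+j\delta$ and let $\delta\downarrow0$. The left side converges by continuity of paths and bounded convergence. On the right, the double integrals converge locally uniformly in $x$, and so do the terms $\phi$ with $t_i>t_j$.

It remains to consider $\phi$ for $i>j$ with $t_i=t_j$. There $\tau=(i-j)\delta\downarrow0$.

* If $d=0$, then $\phi=(\pi\tau)^{-1/2}e^{-(x_i-x_j)^2/\tau}$. This tends to $0$ uniformly on $\operatorname{supp}g_i\times\operatorname{supp}g_j$, because the two supports are disjoint.
* If $d\ge1$, then $\phi$ is the convolution of this Gaussian density with (2). It stays locally bounded and converges to (2) for $x_i\ne x_j$.

Dominated convergence gives (1). ∎

## 5. Proof of Theorem 2

We follow the same three steps with a different martingale. Again assume first that $0=t_0<t_1<\dots<t_m$, and read $1/t_0$ as $\infty$.

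Let $\alpha_t(w)=w/(tw-1)$. For $t>0$, this map sends $|w|<1/t$ onto $\operatorname{Re}a<1/(2t)$, and $|w|>1/t$ into $\operatorname{Re}a>1/(2t)$. It satisfies
$$\alpha_t(w)-\alpha_t(v)=-\frac{w-v}{(1-tw)(1-tv)}.\tag{12}$$

The entries $H_{ll}$ are the squared norms of the independent columns of $A$. Let $(\mathcal F_t)$ be the filtration of $A$. For $0\le\tau\le t$ and $\operatorname{Re}a<1/t$, a Gaussian integral gives
$$\mathbb E\big[e^{aH_{ll}(t)}\mid\mathcal F_{t-\tau}\big]=(1-\tau a)^{-p}\exp\frac{aH_{ll}(t-\tau)}{1-\tau a}.$$
For $a=\alpha_t(w)$ we have $1-\tau a=(1-(t-\tau)w)/(1-tw)$. Hence
$$M_t(b)=\prod_{l=1}^N(1-tb_l)^{-p}\,e^{\alpha_t(b_l)H_{ll}(t)}$$
is a martingale as long as $t\max_l|b_l|<1$.

Define $I_m(b)$ by (8) with this martingale. It is holomorphic for $\max_l|b_l|<1/t_m$. Choose radii $1/t_j<r_j<1/t_{j-1}$, and set
$$f_j(w)=(1-t_jw)^{p-n_j+1}e^{-x_j\alpha_{t_j}(w)},\qquad\nu_j(dw)=\frac{\alpha_{t_j}'(w)\,dw}{2\pi\mathrm i}\quad\text{on }|w|=r_j.$$

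### Step 1: removing the last point

We prove (9) for distinct $b_l$ with $|b_l|<1/t_m$. Keep the notation $n,t,Z,\mu$, and write $\alpha=\alpha_t$ and $a_l=\alpha(b_l)$.

The two facts of Section 4 still hold, the second because the law of $A$ is invariant under right multiplication by unitary matrices. So Lemma 3 and (12) give
$$\mathbb E\big[ZM_t(b)\operatorname{Tr}e^{sH_m}\big]=\sum_{k\le n}G_k\big(\alpha^{-1}(a_k+s)\big),\qquad s\in\mathrm i\mathbb R,$$
where now
$$G_k(w)=\Big(\frac{1-tw}{1-tb_k}\Big)^{p-n+1}I_{m-1}(b^{k\to w})\prod_{l\le n,\ l\ne k}\frac{w-b_l}{b_k-b_l}.$$

This function is holomorphic for $|w|<1/t_{m-1}$, and it vanishes at $w=1/t$ because $n\le p$. If $|v|<1/t$ and $|w|=r_m$, then $\operatorname{Re}\alpha(v)<1/(2t)<\operatorname{Re}\alpha(w)$. So Fubini's theorem, (12) and Cauchy's integral formula give
$$\int_0^\infty dx\int e^{(\alpha(v)-\alpha(w))x}\,G_k(w)\,\nu_m(dw)=\frac1{2\pi\mathrm i}\oint_{|w|=r_m}\frac{1-tv}{1-tw}\,\frac{G_k(w)}{w-v}\,dw=G_k(v).$$
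Take $\alpha(v)=a_k+s$. By uniqueness of Fourier transforms, $\mu$ has density
$$x\longmapsto\mathbf 1_{x>0}\sum_{k\le n}\int e^{(a_k-\alpha(w))x}\,G_k(w)\,\nu_m(dw).$$
Integrating against $g_m$ gives (9).

### Step 2: solving the recursion

The induction proving (11) is unchanged. All contours are compact, and the induction hypothesis applies to $b^{k\to w_m}$ because $r_m<1/t_{m-1}$.

Set $b=0$ and integrate row $i$ of (6) against $\nu_i$. Substitute $w_i=1/u$ and $z=1/v$, and orient the new circles positively. Then
$$F_j(1/u)=\frac{(u-t_j)^{p-n_j+1}}{u^{p+1}}\,e^{x_j/(u-t_j)},\qquad \nu_i(dw_i)\mapsto\frac{-du}{2\pi\mathrm i\,(u-t_i)^2},\qquad\frac{dz}{w_i-z}\mapsto\frac uv\,\frac{dv}{v-u}.$$
The $v$-circle is large. The $u$-circle encloses $0$ and every $t_j$ with $j<i$, but not $t_i$. It therefore shrinks to $\Gamma_0$ in the double integral and to $\Gamma_{t_j}$ in the single integral. The $(i,j)$ entry is $K(\varkappa_i;\varkappa_j)$, which proves (1) for distinct times.

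### Step 3: equal times

As before, we only need the behaviour of (3) as $\tau\downarrow0$. Put $q=p-n'$ and substitute $\zeta=(u-t')/(u-t)$:
$$\phi=\frac{\tau^{d-1}}{2\pi\mathrm i}\oint_{\Gamma_0}\frac{e^{[x(\zeta-1)+x'(\zeta^{-1}-1)]/\tau}}{\zeta^{q+1}(\zeta-1)^d}\,d\zeta.$$
The numerator is $\mathbb E\,\zeta^S$, where $S$ is the difference of independent Poisson variables with means $x/\tau$ and $x'/\tau$. Extracting the coefficient of $\zeta^q$ gives
$$\phi=\begin{cases}\tau^{-1}\,\mathbb P(S=q),&d=0,\\[1mm] \dfrac{(-1)^d}{(d-1)!}\,\mathbb E\Big[\mathbf 1_{S\le q}\displaystyle\prod_{l=1}^{d-1}\tau(q-S+l)\Big],&d\ge1.\end{cases}$$

The $r$th cumulant of $\tau S$ is $\tau^{r-1}(x+(-1)^rx')$. So $\tau S\to x-x'$ in probability, with all moments bounded locally uniformly in $x,x'$.

For $d\ge1$, it follows that $\phi$ stays locally bounded and tends to (4) when $x\ne x'$. For $d=0$, the fourth central moment of $\tau S$ is $O(\tau^2)$, so Markov's inequality gives $\phi=O(\tau)$ uniformly on compact subsets of $\{x\ne x'\}$. Dominated convergence gives (1), exactly as in Section 4. ∎
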